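\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\AKG}[2]{KG^{#1}\binom{[n]}{k}^{\sim}_{#2\textup{-stab}}}

\title{A short proof of Meunier's theorem on almost stable Kneser hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and $n\geq pk$. Color the $k$-subsets of $[n]$ without two consecutive elements so that no $p$ pairwise disjoint ones get the same color. Meunier proved that this requires $\left\lceil\frac{n-(k-1)p}{p-1}\right\rceil$ colors.

We give a short proof that quotes no theorem of Borsuk--Ulam, Tucker or Tverberg type. It consists of a count of the colors occurring in $p$ disjoint sets, a one-line recursion in an exterior algebra, and the identity $\tr(AB)=\tr(BA)$. For odd $p$, one extra term in the computation gives Frick's strengthening, in which $1$ and $n$ also count as consecutive.
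\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $n,k\geq1$ and $r\geq 2$ are integers, and $[n]=\{1,\ldots,n\}$. The vertices of the \emph{Kneser hypergraph} $KG^r\binom{[n]}{k}$ are the $k$-subsets of $[n]$, and $r$ of them form an edge when they are pairwise disjoint. A coloring of the vertices is \emph{proper} if no edge is monochromatic, and $\chi$ denotes the least number of colors in a proper coloring. For $n\geq rk$,
\begin{equation}\label{eq:afl}
\chi\left(KG^r\binom{[n]}{k}\right)=\left\lceil\frac{n-(k-1)r}{r-1}\right\rceil .
\end{equation}
The lower bound is due to Lov\'asz \cite{Lo78} for $r=2$ and to Alon, Frankl and Lov\'asz \cite{AFL86} in general. The upper bound is an observation of Erd\H{o}s (see \cite{AFL86}). If $t$ is the right-hand side, give $S$ the color $\min\{t,\lceil(\min S)/(r-1)\rceil\}$. The sets of a given color less than $t$ have their minima among $r-1$ numbers, and the sets of color $t$ lie within the last $rk-1$ numbers, so this coloring is proper.

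Call a set $S\subseteq[n]$ \emph{almost $s$-stable} if distinct elements of $S$ differ by at least $s$, and simply \emph{almost stable} when $s=2$. Let $V(n,k,s)$ be the family of almost $s$-stable $k$-subsets of $[n]$, and let $\AKG{r}{s}$ be the subhypergraph that it induces. Motivated by Schrijver's theorem \cite{Sc78} and by a conjecture from \cite{Zi02,ADL09}, Meunier \cite{Me11} proved the following two statements.

\begin{thm}\label{main}
For every prime $p$ and all $n\geq pk$,
$$\chi\left(\AKG{p}{2}\right)\geq\left\lceil\frac{n-(k-1)p}{p-1}\right\rceil.$$
\end{thm}

The coloring above shows that equality holds.

\begin{corollary}\label{cor:gen}
If $r$ is a product of $\mu(r)$ primes, not necessarily distinct, and $n\geq rk$, then
$$\chi\left(\AKG{r}{2^{\mu(r)}}\right)=\left\lceil\frac{n-(k-1)r}{r-1}\right\rceil.$$
\end{corollary}

Meunier's proof uses longest alternating subsequences and a $\Z_p$-Tucker lemma with two kinds of labels, one constrained on pairs and the other on chains of length $p$. That lemma is deduced from Dold's theorem \cite{Do83} and the connectivity of a join, or alternatively from the generalized Ky Fan theorem of \cite{HSSZ09}. Alishahi and Hajiabolhassan \cite{AH15} extended this method. Frick \cite{Fr20} proved a stronger result from a constrained topological Tverberg theorem and a description of the Tverberg partitions on the stretched moment curve. The recent topology-free approach to \eqref{eq:afl} of Liu, Turevskii, Wang and Yan \cite{LTWY26} needs $n$ to be large.

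The purpose of this note is to prove Theorem~\ref{main} from scratch. There are two simplifications.
\begin{itemize}
\item We also color the almost stable sets with fewer than $k$ elements, each by its size. The bound then becomes a plain count of colors. Alternating subsequences disappear, and only a condition on pairs is left to check.
\item The Tucker-type statement that remains, Lemma~\ref{lem:trace}, is proved by taking the trace of one explicit map, $f(X)=\lambda(X)f(\partial X)$. No subdivision or target complex has to be constructed, and no connectivity or homology is used.
\end{itemize}

Several ideas are borrowed. The plan of labeling tuples of disjoint sets equivariantly is that of Matou\v{s}ek \cite{Ma04}, Ziegler \cite{Zi02} and Meunier \cite{Me11}. The use of the part containing the smallest element is taken from \cite{Me11}. Recording the parts in which a color occurs, and choosing an element of $\Z_p$ equivariantly from such data, are standard devices; see \cite{Ma02,HM16}. Computing a Lefschetz number modulo $p$ is a classical way to prove Dold's theorem \cite[Section 6.2]{Ma03}. Ziegler \cite[Section 6]{Zi02} carried this out with chain maps, and so did Pramanik \cite{Pr26} recently. Their arguments are the closest to our proof of Lemma~\ref{lem:trace}, in which the recursion for $f$ replaces their compositions of chain maps through barycentric subdivisions.

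\section{Notations and tools}

We write $\Z_p$ for the integers modulo $p$. A \emph{face} is a subset $X$ of $\Z_p\times[n]$ with at most one element in each \emph{column} $\Z_p\times\{i\}$. Equivalently, its \emph{parts} $X_j=\{i:(j,i)\in X\}$, for $j\in\Z_p$, are pairwise disjoint. The rotation $\omega(j,i)=(j+1,i)$ permutes the faces, and the orbit of a nonempty face has exactly $p$ members.

We compute in the exterior algebra over $\Z$ generated by the elements of $\Z_p\times[n]$, so that $uu=0$ and $uv=-vu$ for generators $u,v$. The usual boundary operator is the linear map given by $\partial 1=0$ and $\partial(u_1\cdots u_d)=\sum_i(-1)^{i-1}u_1\cdots\widehat{u_i}\cdots u_d$. For every generator $u$ and every element $a$, it satisfies
\begin{equation}\label{eq:bd}
\partial\partial a=0\qquad\text{and}\qquad\partial(ua)=a-u\,\partial a .
\end{equation}
We identify a face with the product of its elements in increasing order of columns, and the empty face with $1$. Let $M_d$ be the free $\Z$-module spanned by the faces with $d$ elements. Thus $\partial M_d\subseteq M_{d-1}$ and $M_{-1}=M_{n+1}=0$. The rotation extends to an automorphism of the algebra that commutes with $\partial$. As it preserves columns, it permutes the faces without introducing signs.

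The statement of the next lemma is known: it is a special case of the $\Z_p$-Tucker lemma of \cite{Me11}.

\begin{lemma}\label{lem:trace}
Suppose that each nonempty face $X$ has a label $\lambda(X)\in\Z_p\times[n-1]$, and that $\lambda(\omega X)=\omega\lambda(X)$. Then there are nonempty faces $X\subseteq Y$ whose labels are distinct and lie in the same column.
\end{lemma}

\begin{proof}
Suppose not. Then the labels along any chain of nonempty faces form a face that misses column $n$. Define a linear map $f$ on $M_0\oplus\cdots\oplus M_n$ recursively by
$$f(1)=1,\qquad f(X)=\lambda(X)\,f(\partial X),$$
and put $h(X)=v\,f(X)$, where $v=(0,n)$. If $|X|=d$, unrolling the recursion writes $f(X)$ as a signed sum of products of $d$ labels taken along a chain. Each product is zero or, up to sign, a face missing column $n$. Hence $f(M_d)\subseteq M_d$ and $h(M_d)\subseteq M_{d+1}$. We evaluate the integer
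$$L=\sum_{d=0}^n(-1)^d\tr(f|_{M_d})$$
in two ways.

By induction on the degree, $f$ commutes with $\omega$. So the coefficient of $X$ in $f(X)$ is constant on each orbit of faces. The empty face contributes $1$ to $L$, and all other orbits have size $p$. Therefore $L\equiv1\pmod p$.

Next, $\partial f=f\partial$. This is clear on $M_0$, and \eqref{eq:bd} and induction give
$$\partial f(X)=f(\partial X)-\lambda(X)\,\partial f(\partial X)=f(\partial X)-\lambda(X)\,f(\partial\partial X)=f(\partial X).$$
By \eqref{eq:bd} again, $\partial h(X)=f(X)-v\,f(\partial X)$, that is, $f=\partial h+h\partial$. Since $\tr(AB)=\tr(BA)$, we have $\tr(\partial h|_{M_d})=\tr(h\partial|_{M_{d+1}})$ for $-1\leq d\leq n$. The sum $L$ therefore telescopes to $0$, a contradiction.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Take a proper coloring of $\AKG{p}{2}$ with colors $1,\ldots,t$, and suppose for a contradiction that $p(k-1)+(p-1)t<n$. Give each almost stable set $S$ with $1\leq|S|<k$ the color $-|S|$. For $A\subseteq[n]$, let $C(A)$ be the set of colors carried by subsets of $A$. The \emph{weight} of a nonempty face $X$ is
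$$w(X)=\sum_{j\in\Z_p}|C(X_j)|.$$
Singletons are colored, so $w(X)\geq 1$. Each of the $k-1$ negative colors is counted at most $p$ times. Each of the $t$ positive colors is counted at most $p-1$ times, because the parts are disjoint and the coloring is proper. Hence
$$1\leq w(X)\leq p(k-1)+(p-1)t\leq n-1 .$$

Define the \emph{leader} $\ell(X)\in\Z_p$ as follows.
\begin{itemize}
\item If a positive color occurs in some part of $X$, let $c$ be the largest one. Then $\ell(X)$ is the average, in the field $\Z_p$, of the indices $j$ with $c\in C(X_j)$. This makes sense since there are between $1$ and $p-1$ such indices.
\item Otherwise, $\ell(X)$ is the index of the part that contains the smallest element of $\bigcup_jX_j$.
\end{itemize}
Rotating $X$ adds $1$ to its leader and preserves its weight. Lemma~\ref{lem:trace}, applied to $\lambda(X)=(\ell(X),w(X))$, thus gives nonempty faces $X\subseteq Y$ with equal weights and different leaders.

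Since $C(X_j)\subseteq C(Y_j)$ and the weights are equal, we have $C(X_j)=C(Y_j)$ for all $j$. The first rule depends only on these sets, so both leaders come from the second rule, and no positive color occurs. Put $i=\ell(X)$ and $j=\ell(Y)$, and let $a\in X_i$ and $b\in Y_j$ be the smallest elements that define them. As $X\subseteq Y$ and $i\neq j$, we have $b<a$, and all elements of $X_j$ exceed $a$. So if $S$ is a largest almost stable subset of $X_j$, possibly empty, then $S\cup\{b\}$ is an almost stable subset of $Y_j$. It has fewer than $k$ elements, since no positive color occurs. Its color $-|S|-1$ then lies in $C(Y_j)$ but not in $C(X_j)$, a contradiction.
\end{proof}

The corollary follows by the usual product argument \cite{AFL86,ADL09,Me11}, which we recall for completeness. Let $P(r,s)$ be the following assertion: whenever $k,t\geq1$ and $n\geq rk+(t-1)(r-1)$, every coloring of $V(n,k,s)$ with $t$ colors has $r$ pairwise disjoint sets of the same color.

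\begin{lemma}\label{lem:prod}
$P(r_1,s_1)$ and $P(r_2,s_2)$ imply $P(r_1r_2,s_1s_2)$.
\end{lemma}

\begin{proof}
Put $m=r_1k+(t-1)(r_1-1)$, and color $V(n,k,s_1s_2)$ with $t$ colors, where
$$n\geq r_1r_2k+(t-1)(r_1r_2-1)=r_2m+(t-1)(r_2-1).$$
For $A\in V(n,m,s_2)$, the increasing bijection $[m]\to A$ sends $V(m,k,s_1)$ into $V(n,k,s_1s_2)$. By $P(r_1,s_1)$, the set $A$ contains $r_1$ disjoint members of $V(n,k,s_1s_2)$ of one color. Assign such a color to $A$. By $P(r_2,s_2)$, some $r_2$ disjoint sets $A$ are assigned the same color, and together they contain the required $r_1r_2$ sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gen}]
Theorem~\ref{main} gives $P(p,2)$ for each prime $p$. Lemma~\ref{lem:prod} then gives $P(r,2^{\mu(r)})$, which is the lower bound. Erd\H{o}s's coloring gives the upper bound.
\end{proof}

\section{Short proof of Frick's theorem for odd primes}

An almost stable subset of $[n]$ is \emph{stable} if it does not contain both $1$ and $n$. Frick \cite{Fr20} showed that \eqref{eq:afl} remains true for the subhypergraph $KG^r\binom{[n]}{k}_{2\textup{-stab}}$ induced by the stable $k$-sets; the case $r=2$ is Schrijver's theorem. For odd primes, we obtain this by adding one term to $h$. As in Frick's proof, we forbid $1$ and $n$ to lie in the same part.

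\begin{thm}
For every odd prime $p$ and all $n\geq pk$,
$$\chi\left(KG^p\binom{[n]}{k}_{2\textup{-stab}}\right)=\left\lceil\frac{n-(k-1)p}{p-1}\right\rceil.$$
\end{thm}

\begin{proof}
Only the lower bound needs proof. Suppose that the stable $k$-sets are properly colored with $t$ colors, where $p(k-1)+(p-1)t<n$. Call a face \emph{admissible} if none of its parts contains both $1$ and $n$. Subsets and rotations of admissible faces are admissible. Every almost stable subset of a part of an admissible face is stable. Hence the proof of Theorem~\ref{main} applies, once Lemma~\ref{lem:trace} is proved for labelings of the nonempty admissible faces.

To do so, repeat the proof of the lemma with $M_d$ spanned by the admissible faces of size $d$. Faces missing column $n$ are admissible, so we still have $f(M_d)\subseteq M_d$, $\partial f=f\partial$ and $L\equiv1\pmod p$. The only difficulty is that a term of $vf(X)$ may contain both $v=(0,n)$ and $u=(0,1)$.

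Write $f(X)=A(X)+uB(X)$, where $A(X)$ and $B(X)$ do not involve $u$. The faces occurring in $B(X)$ miss columns $1$ and $n$. Comparing the terms containing $u$ in $\partial f=f\partial$ gives $\partial B+B\partial=0$. Now put $u'=(1,1)$, $v'=(2,n)$ and
$$z=vu'+u'v'+v'u-vu .$$
By \eqref{eq:bd}, $\partial(xya)=(y-x)a+xy\,\partial a$ for generators $x,y$, and so $\partial(za)=z\,\partial a$ for all $a$. Define
$$h(X)=vf(X)+zB(X)=vA(X)+(vu'+u'v'+v'u)B(X).$$
The second expression involves only admissible faces, because $0,1,2$ are distinct in $\Z_p$. The first gives $\partial h+h\partial=f+z(\partial B+B\partial)=f$. Thus $L=0$, and we reach the same contradiction.
\end{proof}

\section{Concluding remarks}

In the proof of Theorem~\ref{main}, primality is used only to take an average in $\Z_p$. Lemma~\ref{lem:trace} and its proof are valid for every integer $p\geq2$.

The number of colors serves only to bound the weight by $n-1$. So for every proper coloring of $\AKG{p}{2}$, some face has weight at least $n$. Discarding the negative colors, we get $p$ disjoint subsets of $[n]$ whose numbers of colors add up to at least $n-p(k-1)$. For related colorful statements, see \cite{Me14}.

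\end{document}
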